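\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,8.5in}]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}
\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cO{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Moduli spaces of metrics of nonnegative sectional or positive Ricci curvature on lens spaces of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every even $m$ we find $5$-dimensional lens spaces of order $m$ whose moduli space of metrics of nonnegative sectional curvature has infinitely many connected components. We prove the corresponding statement for positive Ricci curvature for every $(4k+1)$-dimensional lens space of even order which has two weights $a_i,a_j$ with $\gcd(a_i\pm a_j,m)=2$. For given $m$ this covers all lens spaces of large dimension $4k+1$, and for $m<60$ all lens spaces of dimension $4k+1\geq5$. The manifolds are the linear lens spaces with their usual smooth structure.
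\end{abstract}

\section{Introduction}

Spherical space forms are the simplest manifolds of positive curvature, so it is natural to ask in how many essentially different ways they satisfy a lower curvature bound. For scalar curvature, Botvinnik and Gilkey \cite{BG96} showed that the moduli space $\cM_{scal>0}(M)$ has infinitely many path components if $M$ is a non-simply connected spherical space form of odd dimension at least five. Their metrics come from surgery and bordism arguments, which give no control on Ricci or sectional curvature.

For these stronger conditions the available tools depend on the dimension. In dimension $4k+3$ there is the invariant of Kreck and Stolz \cite{KS93}, which Wraith \cite{W11} used to show that $\cM_{Ric>0}(S^{4k+3})$ has infinitely many path components. The first examples of dimension $4k+1$ are due to Dessai and Gonz\'alez-\'Alvaro \cite{DG19}. They used eta-invariants to treat $\cM_{sec\geq0}$ for homotopy $\R P^5$s and $\cM_{Ric>0}$ for certain homotopy $\R P^{4k+1}$s. Further examples, with fundamental group $\Z_2$, were found by Wermelinger \cite{We20}, Goodman \cite{G20}, Goodman and Wermelinger \cite{GW22} and Dessai \cite{D20,D25}.

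In this article we study lens spaces. Let $\zeta=e^{2\pi i/m}$ and let $a_1,\dots,a_n$ be integers prime to $m$. We write $L(m;a_1,\dots,a_n)$ for the quotient of $S^{2n-1}\subset\C^n$ by the group $\Gamma$ generated by $\gamma=\mathrm{diag}(\zeta^{a_1},\dots,\zeta^{a_n})$, and call $m$ its order. Permuting the weights $a_i$ or changing their signs does not affect the diffeomorphism type.

\begin{theoremA}
Let $m$ be even and suppose that $a_1+a_2\equiv 2a_3 \bmod m$. Then the moduli space $\cM_{sec\geq0}(L(m;a_1,a_2,a_3))$ has infinitely many connected components.
\end{theoremA}

This applies to $L(m;1,1,1)$ for every even $m$, and to every $5$-dimensional lens space of even order at most $12$. For Ricci curvature a much weaker assumption suffices.

\begin{theoremB}
Let $k\geq1$, let $m$ be even and let $L=L(m;a_1,\dots,a_{2k+1})$. Suppose that $\gcd(a_i+a_j,m)=2$ or $\gcd(a_i-a_j,m)=2$ for some $i\neq j$. Then infinitely many connected components of $\cM_{scal>0}(L)$ contain metrics of positive Ricci curvature. In particular, $\cM_{Ric>0}(L)$ has infinitely many connected components.
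\end{theoremB}

Let $\nu(m)$ be the number of odd primes dividing $m$, increased by one if $4$ divides $m$.

\begin{corollaryC}
Let $m$ be even and $k\geq1$. If $2k+1>2^{\nu(m)-1}$, then the conclusion of Theorem B holds for every lens space of order $m$ and dimension $4k+1$. In particular, it holds in all dimensions $4k+1\geq5$ if $m$ is a power of $2$, or more generally if $\nu(m)\leq2$, and hence for all even $m<60$.
\end{corollaryC}

Thus the theorem of Botvinnik and Gilkey remains true for Ricci curvature on all these lens spaces. To our knowledge these are the first results of this kind for spherical space forms of dimension $4k+1$ with fundamental group of order greater than two.

The idea of detecting components on Brieskorn quotients by the eta-invariant of an involution is taken from \cite{DG19}. Two further ingredients are needed to reach a prescribed lens space. The first is a periodicity theorem for branched covers of lens spaces, which does not rely on a classification of fake lens spaces. Periodicity of branched covers and open books has been studied by Durfee and Kauffman \cite{DK75} and by Kauffman and Krylov \cite{KK05}. The second is a computation of the eta-invariant which, unlike the Cheeger deformation argument of \cite{DG19}, does not need a non-abelian symmetry group. It follows the adiabatic approach of Zhang \cite{Z94} and of Ammann and B\"ar \cite{AB98}. A relation between eta-invariants and Hilbert series of quotient singularities appears in work of Degeratu \cite{De09}.

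Our results fall short of a full Ricci version of the theorem of Botvinnik and Gilkey. We prove nothing for odd order or for non-cyclic groups, and we do not know whether the condition on the weights in Theorem B can be removed. We also do not settle the question raised in \cite{DG19} for the spheres $S^{4k+1}$ themselves, and our metrics are not claimed to have positive sectional curvature.

The paper is organized as follows. Section \ref{S:outline} sketches the argument, and Section \ref{S:eta} introduces the invariant. In Section \ref{S:covers} we construct the branched covers and prove periodicity. Section \ref{S:sasaki} treats their Sasakian metrics. The theorems are proved in Sections \ref{S:A} and \ref{S:B}.

\section{Outline of proofs}\label{S:outline}

Let $n=2k+1$ and $L=S^{2n-1}/\Gamma$. Since $m$ is even, $\Gamma$ contains $\tau=-Id$. The absolute value of the $\tau$-equivariant eta-invariant of the Dirac operator on the universal cover defines a locally constant function $\rho$ on the moduli spaces in question. We have to show that $\rho$ takes infinitely many values.

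We choose a polynomial
$$f(z)=z_1z_2+z_3^{2p_3}+\dots+z_n^{2p_n}$$
which transforms under $\Gamma$ by a character with kernel $\{1,\tau\}$. The exponents are adapted to the weights of $L$. For suitable $d$ the group $\Gamma$ acts freely on the link $\Sigma_d$ of $f(z)=u^d$, and $\Sigma_1/\Gamma=L$.

The quotient $\Sigma_d/\Gamma$ arises from $L$ by cutting along the boundary of a tubular neighborhood of $\{f=0\}$ and regluing with a power of a certain twist. This twist is supported on the boundary of $\overline P\times[0,1]$, where $\overline P$ is the quotient of the Milnor fiber of $f$ by $\tau$. The fundamental group of $\overline P$ is $\Z_2$, whatever the value of $m$, and this makes the relevant structure set finite. It follows that a power of the twist extends, so that $\Sigma_d/\Gamma$ is diffeomorphic to $L$ for all $d$ in an arithmetic progression.

The term $z_1z_2$ ensures that $\Sigma_d$ is a circle bundle over a Fano orbifold, and hence carries invariant metrics of positive Ricci curvature. When the fibers are short, $\rho$ can be read off from the Hilbert series of $f(z)=u^d$ and equals $d/2^{2k}$. In the situation of Theorem A one can take $f$ to be a quadratic form, and we use the metrics of Grove and Ziller instead.

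\section{Spaces of metrics, Dirac operators and eta-invariants}\label{S:eta}

For a closed manifold $M$ let $\cR(M)$ be the space of Riemannian metrics with the smooth topology. The moduli spaces $\cM_{sec\geq0}(M)$, $\cM_{Ric>0}(M)$ and $\cM_{scal>0}(M)$ are the quotients by $\mathrm{Diff}(M)$ of the corresponding subspaces of $\cR(M)$, with the quotient topology.

\subsection{Equivariant eta-invariants}

Let $D$ be a self-adjoint operator of Dirac type on a Hermitian bundle over a closed Riemannian manifold. Let $\tilde\tau$ be a unitary bundle automorphism which commutes with $D$ and covers an isometry without fixed points. The equivariant eta-invariant $\eta_{\tilde\tau}(D)$ is the value at $s=0$ of the continuation of
$$\sum_{\lambda\neq0}\sign(\lambda)\,\Tr\bigl(\tilde\tau|_{\ker(D-\lambda)}\bigr)\,|\lambda|^{-s},$$
see \cite{APS75,Do78}. We recall the following standard fact.

\begin{lemma}\label{L:constant}
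Let $D_r$ be a smooth family of invertible operators as above, all commuting with $\tilde\tau$. Then $\eta_{\tilde\tau}(D_r)$ does not depend on $r$.
\end{lemma}

\begin{proof}
The heat kernel decays rapidly away from the diagonal. Since there are no fixed points, $\Tr(\tilde\tau Be^{-tD_r^2})$ vanishes to infinite order at $t=0$ for every differential operator $B$. By invertibility it decays exponentially for $t\to\infty$. Hence
$$\eta_{\tilde\tau}(D_r)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\Tr(\tilde\tau D_re^{-tD_r^2})\,dt .$$
The derivative of the integrand with respect to $r$ is $2\,\partial_t\bigl(t^{1/2}\Tr(\tilde\tau\dot D_re^{-tD_r^2})\bigr)$, and its integral is zero.
\end{proof}

The lemma also applies to the Dirac operators of a family of invariant metrics, after the canonical identification of their spinor bundles and $L^2$-spaces \cite{BoG92}.

\subsection{An invariant of components of the moduli space}

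Let $M$ be diffeomorphic to a lens space of even order and dimension at least five, and let $\tau$ be the unique deck transformation of order two of $\widetilde M$. For $g\in\cR(M)$ let $D_g$ be the Dirac operator of the lifted metric for the unique spin structure of $\widetilde M$. The involution $\tau$ has two lifts $\pm\tilde\tau$ to the spin structure. We put
$$\rho(M,g):=|\eta_{\tilde\tau}(D_g)| .$$
Changing the lift or the orientation changes $\eta_{\tilde\tau}(D_g)$ at most by a sign. An isometry between two such manifolds lifts to the universal covers, and the lift intertwines the involutions. So $\rho$ is an isometry invariant.

\begin{proposition}\label{P:rho}
The function $\rho$ is locally constant on $\cM_{scal>0}(M)$, $\cM_{Ric>0}(M)$ and $\cM_{sec\geq0}(M)$.
\end{proposition}

\begin{proof}
The metrics $g$ for which $D_g$ is invertible form an open subset of the convex cone $\cR(M)$. By Lemma \ref{L:constant}, $\rho$ is locally constant on this subset. By the Lichnerowicz formula the subset contains all metrics with $scal>0$.

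Suppose that $g$ has $sec\geq0$. The same formula shows that a harmonic spinor is parallel. A nonzero parallel spinor forces the lifted metric to be Ricci flat, and therefore flat. This is impossible on a sphere, so $D_g$ is invertible in this case too. Finally, an invariant locally constant function descends to a locally constant function on the quotient.
\end{proof}

\section{Branched covers of lens spaces}\label{S:covers}

In this section and the next, $n=2k+1\geq3$, $m$ is even, $L=L(m;a_1,\dots,a_n)$, and
$$b:=a_1+a_2\quad\text{satisfies}\quad\gcd(b,m)=2 .$$
We write $S=S^{2n-1}$. All $a_i$ are odd, so $\tau:=\gamma^{m/2}=-Id$.

\subsection{Polynomials and group actions}\label{SS:poly}

Choose pairwise coprime odd positive integers $p_3,\dots,p_n$ with
\begin{equation}\label{E:p}
2p_ia_i\equiv b\bmod m .
\end{equation}
This condition prescribes an invertible residue class of $p_i$ modulo $m/2$. By Dirichlet's theorem one may therefore take distinct odd primes. Put $p=p_3\cdots p_n$ and
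$$f(z)=z_1z_2+z_3^{2p_3}+\dots+z_n^{2p_n}.$$
Then $f(\gamma z)=\zeta^bf(z)$, and the character $\gamma\mapsto\zeta^b$ of $\Gamma$ has kernel $\{1,\tau\}$.

Let $\C^*$ act on $\C^n$ by $t\cdot z=(t^{w_1}z_1,\dots,t^{w_n}z_n)$, where
$$w_1=w_2=p,\qquad w_i=p/p_i\quad(i\geq3).$$
The $w_i$ are odd and have no common divisor, and $f(t\cdot z)=t^{2p}f(z)$. This action commutes with $\Gamma$.

We only consider exponents of the form
\begin{equation}\label{E:d}
d=1+2pq,\qquad q\geq0,\quad m\mid q .
\end{equation}
Let $V_d=\{(z,u)\in\C^n\times\C:\ f(z)=u^d\}$. It is smooth away from the origin. The groups $\Gamma$ and $\C^*$ act on $V_d$ by
$$\gamma(z,u)=(\gamma z,\zeta^bu),\qquad t(z,u)=(t^d\cdot z,\,t^{2p}u).$$
The $\C^*$-action is effective, since $d$ is prime to $2p$. The element $-1\in\C^*$ acts as $\tau:(z,u)\mapsto(-z,u)$.

Every orbit of $\R_{>0}$ in $V_d\setminus\{0\}$ meets
$$\Sigma_d:=\{(z,u)\in V_d:\ |z|=1\}$$
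once and transversally. So $\Sigma_d$ is a closed manifold, equivariantly diffeomorphic to the link of $V_d$. The group $\Gamma$ acts freely on $\Sigma_d$, because it acts freely on $S$. We put $M_d=\Sigma_d/\Gamma$. Note that $M_1=L$.

\begin{theorem}\label{T:period}
There is a positive multiple $q_0$ of $m$ such that $M_d$ is diffeomorphic to $L$ whenever $d=1+2pq$ with $q\geq0$ and $q_0\mid q$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Description by regluing}

Let $K=f^{-1}(0)\cap S$. The restriction of $f$ to $S$ is a submersion along $K$. Fix a small $\delta>0$, and put
$$U=\{z\in S:|f(z)|\leq\delta\},\qquad E=\{z\in S:|f(z)|\geq\delta\}.$$
An invariant tubular neighborhood of $K$ gives an $S^1\times\Gamma$-equivariant retraction $r:U\to K$ for which $(r,f/\delta):U\to K\times D^2$ is a diffeomorphism. We use it to identify $\partial U=\partial E$ with $K\times S^1$.

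The map $\theta=f/|f|:E\to S^1$ is the Milnor fibration. Its fiber $P$ is a compact $4k$-manifold with boundary $K$, and it has the homotopy type of a wedge of $2k$-spheres \cite[Thm.~6.5]{M68}. The involution $\tau$ acts freely on $P$. It preserves the orientation, because it preserves the orientation of $S$ and commutes with $\theta$.

The quotient $E/\Gamma$ fibers over the circle $S^1/\Gamma$ with fiber $\overline P=P/\tau$. Here we use that the kernel of the character is $\{1,\tau\}$. Let $\overline K=K/\tau$. Over a closed arc $J\subset S^1/\Gamma$ choose a trivialization which extends the product structure of the boundary, and put
$$X=\overline P\times J\subset E/\Gamma .$$
Choose a smooth map $\ell:S^1/\Gamma\to S^1$ of degree one which equals $1$ outside a compact subset of the interior of $J$. The formula
$$T[x,v]=[\ell([v])\cdot x,\,v]$$
defines a diffeomorphism of $(K\times S^1)/\Gamma=\partial(E/\Gamma)$, supported in the interior of $\overline K\times J$. Extending it by the identity on $\overline P\times\partial J$, we also regard $T$ as a diffeomorphism of $\partial X$. It is the identity near the corners of $X$, which may therefore be rounded.

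\begin{lemma}\label{L:reglue}
For $d=1+2pq$ as in \eqref{E:d}, the manifold $M_d$ is obtained by gluing $U/\Gamma$ to $E/\Gamma$ with $T^{-2q/m}$.
\end{lemma}

\begin{proof}
The part of $\Sigma_d$ over $U$ is identified with $K\times D^2$ by $(z,u)\mapsto(r(z),u/\delta^{1/d})$. This identification is $\Gamma$-equivariant. With $v=u/|u|$, the part over $E$ is
$$E_d=\{(z,v)\in E\times S^1:\ \theta(z)=v^d\}.$$
Define $\Phi:E_d\to E$ by $\Phi(z,v)=v^{-q}\cdot z$. Then $\theta(\Phi(z,v))=v^{d-2pq}=v$. Hence $\Phi$ is a diffeomorphism, with inverse $z\mapsto(\theta(z)^q\cdot z,\theta(z))$. It is $\Gamma$-equivariant because $m$ divides $q$.

With these identifications the gluing map of $K\times S^1$ is $(x,v)\mapsto(v^{-q}\cdot x,v)$. The group $\Gamma$ acts on $S^1$ through its quotient of order $m/2$. So $v\mapsto v^{-q}$ descends to a map $S^1/\Gamma\to S^1$ of degree $-2q/m$, which is homotopic to $\ell^{-2q/m}$. Such a homotopy induces an isotopy of the gluing maps.
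\end{proof}

\subsection{A power of the twist extends}

\begin{lemma}\label{L:loop}
The group $\pi_1(\Map(\overline K,\overline K),id)$ is finite.
\end{lemma}

\begin{proof}
We first show that the universal cover of $\overline K$ is a closed rational homology sphere of dimension $e=4k-1$. For $n=3$, $K$ is the link of $z_1z_2+z_3^{2p_3}$, which is a lens space.

Let $n\geq5$. Then $K$ is simply connected \cite[Thm.~5.2]{M68}. By the Wang sequence it is a rational homology sphere if $1$ is not an eigenvalue of the monodromy of $f$. After a linear change of coordinates, $f$ is a Brieskorn polynomial with exponents $(2,2,2p_3,\dots,2p_n)$. By \cite[Thm.~9.1]{M68} the eigenvalues are the products $\omega_3\cdots\omega_n$ with $\omega_i^{2p_i}=1$ and $\omega_i\neq1$.

Write $\omega_i=\pm\omega_i'$ with $(\omega_i')^{p_i}=1$. The $p_i$ are odd and pairwise coprime. So if the product were $1$, all $\omega'_i$ would be $1$, and hence all $\omega_i$ would be $-1$. But then the product equals $(-1)^{n-2}=-1$, a contradiction.

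By Serre's theorem, $\pi_j(\overline K)$ is therefore finite for $j\neq e$, and $\pi_e(\overline K)$ is finitely generated. By obstruction theory the group in the lemma is built from a subgroup of $\pi_1(\overline K)$ and from subquotients of the groups $H^i(\overline K;\pi_{i+1}(\overline K))$, $1\leq i\leq e$, with local coefficients. These are finite for $i\neq e-1$. The group for $i=e-1$ is finitely generated. It vanishes rationally by the transfer, since the universal cover has no rational cohomology in degree $e-1$.
\end{proof}

Let $\mathcal S(X,\partial X)$ be the smooth structure set relative to the boundary. Its elements are represented by homotopy equivalences $(X',\partial X')\to(X,\partial X)$ which restrict to diffeomorphisms of the boundaries. Two such maps $h_1,h_2$ are equivalent if there is a diffeomorphism $\varphi$ of their sources with $h_2\varphi\simeq h_1$ relative to the boundary.

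\begin{lemma}\label{L:structure}
The set $\mathcal S(X,\partial X)$ is finite.
\end{lemma}

\begin{proof}
The manifold $X$ is orientable, has dimension $4k+1\geq5$, and has fundamental group $\Z_2$. The Whitehead group of $\Z_2$ is trivial. The surgery exact sequence \cite[Ch.~10]{Wa99} reads
$$L_{4k+2}(\Z[\Z_2])\longrightarrow\mathcal S(X,\partial X)\longrightarrow[X/\partial X,G/O],$$
and the group on the left is $\Z_2$ \cite[Thm.~13A.1]{Wa99}.

The homotopy groups of $G/O$ are finitely generated, and they are finite in degrees not divisible by $4$. By Poincar\'e duality
$$H^{4j}(X,\partial X;\Q)\cong H_{4k+1-4j}(\overline P;\Q)=0,$$
because the rational homology of $\overline P$ lies in the even degrees $0$ and $2k$. So the term on the right is finite as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:period}]
By Lemma \ref{L:loop}, the loop in $\Map(\overline K,\overline K)$ given by the circle action has finite order $c$. Hence $T^c$ is homotopic to the identity of $\partial X$. Inserting the homotopy in a collar, we obtain a homotopy equivalence $h:X\to X$ which restricts to $T^c$ on $\partial X$.

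By Lemma \ref{L:structure} there are $i<j$ for which $h^i$ and $h^j$ represent the same element of $\mathcal S(X,\partial X)$. Thus there is a diffeomorphism $\varphi$ of $X$ with $T^{ci}\varphi=T^{cj}$ on $\partial X$. In other words, $T^N$ extends to a diffeomorphism of $X$, where $N=c(j-i)$.

The extension is the identity on $\overline P\times\partial J$. By uniqueness of collars we may assume that it is the identity near this set. It then extends by the identity to a diffeomorphism of $E/\Gamma$. By Lemma \ref{L:reglue}, $M_d$ is diffeomorphic to $M_1=L$ whenever $N$ divides $2q/m$. We may take $q_0=mN$.
\end{proof}

\section{Sasakian metrics and their eta-invariants}\label{S:sasaki}

Fix $d$ as in Theorem \ref{T:period}. In particular, $\Sigma_d$ is a sphere.

\subsection{Metrics of positive Ricci curvature}

The quotient $Z=(V_d\setminus\{0\})/\C^*=\Sigma_d/S^1$ is a compact complex orbifold of complex dimension $2k$. Functions on $V_d\setminus\{0\}$ which are homogeneous of degree $j$ are the sections of an orbifold line bundle $\cO(j)$ over $Z$, and $\cO(1)$ is ample.

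The Poincar\'e residue is a nowhere vanishing holomorphic $n$-form on $V_d\setminus\{0\}$. Its degree is the sum of the weights minus the degree of the equation, that is,
$$I=d(w_1+\dots+w_n)+2p-2pd=d(w_3+\dots+w_n)+2p .$$
Hence the orbifold canonical bundle of $Z$ is $\cO(-I)$. The number $I$ is positive. It is also odd, because $d$, $n-2$ and all $w_i$ are odd.

We now apply the construction of Boyer, Galicki and Nakamaye \cite{BGN03}. Since $I>0$, the Calabi--Yau theorem for orbifolds (see \cite{BG08}) gives a K\"ahler metric $g_Z$ of positive Ricci curvature whose K\"ahler class is a positive multiple of $c_1(\cO(1))$. We prescribe a $\Gamma$-invariant Ricci form. By uniqueness, $g_Z$ is then $\Gamma$-invariant.

After scaling $g_Z$, there is a $\Gamma$-invariant connection form $\vartheta$ for $\pi:\Sigma_d\to Z$ such that $d\vartheta$ is twice the pull-back of the K\"ahler form. Put
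$$g_\epsilon=\pi^*g_Z+\epsilon^2\vartheta^2 .$$
These are smooth metrics on $\Sigma_d$, invariant under $S^1\times\Gamma$. Let $Y$ be horizontal and let $W$ be the vertical unit vector. O'Neill's formulas give
$$Ric(Y,Y)=Ric_Z(Y,Y)-2\epsilon^2|Y|^2,\qquad Ric(Y,W)=0,\qquad Ric(W,W)=4k\epsilon^2 .$$
So $g_\epsilon$ has positive Ricci curvature for small $\epsilon$. We denote the induced metric on $M_d$ by the same symbol.

\subsection{Computation of eta-invariants}

\begin{proposition}\label{P:eta}
For all sufficiently small $\epsilon>0$ one has $\rho(M_d,g_\epsilon)=d/2^{2k}$.
\end{proposition}

\begin{proof}
\textbf{Decomposition of the Dirac operator.}
Let $\xi$ be the generator of the circle action, with period $2\pi$, and let $\mathcal L$ be the Lie derivative of spinors along $\xi$. The automorphism $\tilde\tau=\exp(\pi\mathcal L)$ is a lift of $\tau$. We identify the spinor bundles for different $\epsilon$ and write $\sigma=i\,c(W)$, where $c$ is Clifford multiplication. Then $\sigma$ is a self-adjoint involution.

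By \cite[Section 4]{AB98}, the Dirac operator of $g_\epsilon$ has the form
\begin{equation}\label{E:dirac}
D_\epsilon=D_h-\frac{i}{\epsilon}\,\sigma\mathcal L+\epsilon B .
\end{equation}
Here $D_h$ is the horizontal Dirac operator, and $B$ is a self-adjoint bundle endomorphism given by Clifford multiplication with a multiple of $\vartheta\wedge d\vartheta$. Neither depends on $\epsilon$. The operators $D_h$, $\sigma$ and $B$ commute with $\mathcal L$, and $D_h$ anticommutes with $\sigma$. Formula \eqref{E:dirac} is a local computation, so it holds for locally free circle actions.

The spinor bundle is the tensor product of $\pi^*\Lambda^{0,*}Z$ with a square root of $\pi^*\cO(-I)$. Up to a global sign, $\sigma$ is the grading by the parity of the form degree. The bundle $\pi^*\cO(-I)$ is trivial, and its square root shifts the weights of the circle action by $I/2$. Hence the eigenvalues of $\mathcal L$ are of the form $i\mu$ with $\mu\in I/2+\Z$. The eigenspace $\mathcal H_\mu$ consists of the sections of $\Lambda^{0,*}Z\otimes\cO(\mu-I/2)$. On $\mathcal H_\mu$ the operator $D_h$ has the symbol of the Dolbeault operator, and so its index is
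$$\ind_\mu=\chi\bigl(Z,\cO(\mu-I/2)\bigr).$$

\smallskip
\noindent\textbf{Removing the zero order term.}
Let $D'_\epsilon=D_\epsilon-\epsilon B$. On $\mathcal H_\mu$ we have
$$D'_\epsilon=D_h+\frac\mu\epsilon\,\sigma,\qquad (D'_\epsilon)^2=D_h^2+\frac{\mu^2}{\epsilon^2}.$$
Since $I$ is odd, $|\mu|\geq1/2$. Thus $(D'_\epsilon)^2\geq1/(4\epsilon^2)$. For small $\epsilon$ the operators $D'_\epsilon+r\epsilon B$, $0\leq r\leq1$, are therefore invertible. By Lemma \ref{L:constant},
$$\eta_{\tilde\tau}(D_\epsilon)=\eta_{\tilde\tau}(D'_\epsilon).$$

On an eigenspace of $D_h^2$ in $\mathcal H_\mu$ with nonzero eigenvalue, $D_h$ and $\sigma$ are invertible and anticommute, so both have trace zero. There the two opposite eigenvalues of $D'_\epsilon$ have equal multiplicity. On $\ker D_h\cap\mathcal H_\mu$ the operator $D'_\epsilon$ equals $\mu\sigma/\epsilon$. Moreover, $\tilde\tau$ acts on $\mathcal H_\mu$ by $e^{i\pi\mu}$. Up to sign, the eta function of $D'_\epsilon$ is therefore
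\begin{equation}\label{E:etafunction}
\epsilon^s\sum_\mu\sign(\mu)\,e^{i\pi\mu}\,\ind_\mu\,|\mu|^{-s}.
\end{equation}

\smallskip
\noindent\textbf{The Hilbert series.}
Let $R=\bigoplus_jR_j$ be the graded ring $\C[z,u]/(f-u^d)$. It is Cohen--Macaulay of dimension $n\geq3$. Hence $H^0(Z,\cO(j))=R_j$ and $H^l(Z,\cO(j))=0$ for $0<l<2k$, see \cite{Dol82}. By Serre duality, $H^{2k}(Z,\cO(j))$ is dual to $R_{-j-I}$. It follows that
$$\ind_\mu=\dim R_{\mu-I/2}+\dim R_{-\mu-I/2}=\dim R_{|\mu|-I/2}.$$
For $\mu=j+I/2$ we have $e^{i\pi\mu}-e^{-i\pi\mu}=2i\,(-1)^j\sin(\pi I/2)$. So \eqref{E:etafunction} equals $\pm2i\epsilon^sA(s)$, where
$$A(s)=\sum_{j\geq0}(-1)^j\dim R_j\,(j+I/2)^{-s}.$$

The Hilbert series of $R$ is
$$H(t)=\frac{1-t^{2pd}}{(1-t^{2p})\prod_{i=1}^n(1-t^{dw_i})}=\frac{1+t^{2p}+\dots+t^{2p(d-1)}}{\prod_{i=1}^n(1-t^{dw_i})}.$$
All $dw_i$ are odd. Hence $H$ is regular at $t=-1$, with $H(-1)=d/2^n$. For large $\mathrm{Re}\,s$, the product of $A(s)$ with the Gamma function equals
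$$\int_0^\infty x^{s-1}e^{-xI/2}H(-e^{-x})\,dx .$$
The function $e^{-xI/2}H(-e^{-x})$ is smooth at $x=0$ and decays exponentially. Comparing residues at $s=0$ gives $A(0)=H(-1)$. We conclude that $\rho(M_d,g_\epsilon)=2d/2^n=d/2^{2k}$.
\end{proof}

For a quadratic form $f$ and $m=2$, this value agrees up to sign with the one obtained in \cite[Prop.~7.1]{DG19} for other metrics.

\section{Proof of Theorem A}\label{S:A}

Suppose that $b=a_1+a_2\equiv2a_3\bmod m$. Then $\gcd(b,m)=2$, and \eqref{E:p} holds with $p_3=1$. Substituting $z_1=x_1+ix_2$, $z_2=x_1-ix_2$, $z_3=x_3$ and $u=-x_4$, we identify $\Sigma_d$ with the Brieskorn sphere of
$$x_1^2+x_2^2+x_3^2+x_4^d=0 .$$
The group $S^1\times O(3)$ acts on it by $(w,A)(x',x_4)=(w^dAx',w^2x_4)$, where $x'=(x_1,x_2,x_3)$. We use two known facts, valid for odd $d\geq3$.

\begin{enumerate}
\item By Grove and Ziller \cite[Thm.~G]{GZ00}, there is an $S^1\times O(3)$-invariant metric $g^d$ of $sec\geq0$ on $\Sigma_d$. It can be chosen with $scal>0$ \cite[Section 6]{DG19}.
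\item The relative eta-invariant of $(\Sigma_d/\tau,g^d)$ is $-d/4$ \cite[Claim 6.1]{DG19}. This invariant is the negative of the $\tau$-equivariant eta-invariant of a $Spin^c$-Dirac operator on $\Sigma_d$ with flat determinant line bundle \cite[proof of Prop.~4.3]{DG19}.
\end{enumerate}

Let $d>1$ be as in Theorem \ref{T:period}. Then $d\equiv1\bmod m$. Take $w=\zeta^{a_3}$, and let $A$ be the rotation of the $(x_1,x_2)$-plane by the angle $2\pi(a_1-a_3)/m$. The element $(w,A)$ multiplies $z_1,z_2,z_3,u$ by
$$\zeta^{a_1},\qquad\zeta^{2a_3-a_1}=\zeta^{a_2},\qquad\zeta^{a_3},\qquad\zeta^{2a_3}=\zeta^b .$$
So it acts as $\gamma$, and $g^d$ descends to a metric of $sec\geq0$ on $M_d$.

The sphere $\Sigma_d$ is simply connected. Hence the $Spin^c$-Dirac operator in (2) is the spin Dirac operator, and the lift of $\tau$ used there differs from $\tilde\tau$ by a constant of absolute value one. It follows that $\rho(M_d,g^d)=d/4$.

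By Theorem \ref{T:period} there are diffeomorphisms $F_d:L\to M_d$ for infinitely many $d$. The metrics $F_d^*g^d$ have $sec\geq0$ and pairwise different values of $\rho$. By Proposition \ref{P:rho} they lie in pairwise different connected components of $\cM_{sec\geq0}(L)$. \qed

\section{Proof of Theorem B}\label{S:B}

After permuting the weights and changing a sign we may assume that $\gcd(a_1+a_2,m)=2$. For each $d$ as in Theorem \ref{T:period} choose a diffeomorphism $F_d:L\to M_d$. Choose also $\epsilon=\epsilon(d)$ so small that $g_\epsilon$ has positive Ricci curvature and Proposition \ref{P:eta} applies. The metric $F_d^*g_\epsilon$ on $L$ has $Ric>0$ and satisfies
$$\rho(L,F_d^*g_\epsilon)=\frac d{2^{2k}} .$$
By Proposition \ref{P:rho} these metrics lie in pairwise different connected components of $\cM_{scal>0}(L)$, and hence of $\cM_{Ric>0}(L)$. \qed

\begin{proof}[Proof of Corollary C]
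For $m=2$ the assumption of Theorem B always holds, so let $m>2$. Let $\mathcal Q$ consist of the odd primes dividing $m$, together with $4$ if $4\mid m$. This set has $\nu(m)\geq1$ elements. For each $l\in\mathcal Q$ choose a function $\kappa_l:(\Z/l)^\times\to\{\pm1\}$ with $\kappa_l(-a)=-\kappa_l(a)$.

After changing signs of the weights, we may assume that one fixed $\kappa_l$ takes the value $1$ on all $a_i$. The vectors $(\kappa_l(a_i))_{l\in\mathcal Q}$ then take at most $2^{\nu(m)-1}$ values. Since $2k+1>2^{\nu(m)-1}$, two weights $a_i,a_j$ with $i\neq j$ have the same vector. Their sum is even and is not divisible by any $l\in\mathcal Q$. Hence $\gcd(a_i+a_j,m)=2$, and Theorem B applies.

If $\nu(m)\leq2$, the inequality holds for all $k\geq1$. The smallest even $m$ with $\nu(m)\geq3$ is $60$.
\end{proof}

{\small
\begin{thebibliography}{BGN03}

\bibitem[AB98]{AB98} Ammann, B.; B\"ar, C. \emph{The Dirac operator on nilmanifolds and collapsing circle bundles}. Ann. Global Anal. Geom. 16 (1998), 221--253.

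\bibitem[APS75]{APS75} Atiyah, M. F.; Patodi, V. K.; Singer, I. M. \emph{Spectral asymmetry and Riemannian geometry. II}. Math. Proc. Cambridge Philos. Soc. 78 (1975), 405--432.

\bibitem[BG96]{BG96} Botvinnik, B.; Gilkey, P. B. \emph{Metrics of positive scalar curvature on spherical space forms}. Canad. J. Math. 48 (1996), 64--80.

\bibitem[BoG92]{BoG92} Bourguignon, J.-P.; Gauduchon, P. \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}. Comm. Math. Phys. 144 (1992), 581--599.

\bibitem[BG08]{BG08} Boyer, C. P.; Galicki, K. \emph{Sasakian geometry}. Oxford University Press, Oxford, 2008.

\bibitem[BGN03]{BGN03} Boyer, C. P.; Galicki, K.; Nakamaye, M. \emph{Sasakian geometry, homotopy spheres and positive Ricci curvature}. Topology 42 (2003), 981--1002.

\bibitem[De09]{De09} Degeratu, A. \emph{Eta-invariants from Molien series}. Q. J. Math. 60 (2009), 303--311.

\bibitem[D20]{D20} Dessai, A. \emph{Moduli space of nonnegatively curved metrics on manifolds of dimension $4k+1$}. arXiv:2005.04741.

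\bibitem[D25]{D25} Dessai, A. \emph{Odd-dimensional manifolds with infinitely many different geometries of positive Ricci curvature}. arXiv:2511.11156.

\bibitem[DG19]{DG19} Dessai, A.; Gonz\'alez-\'Alvaro, D. \emph{Moduli space of metrics of nonnegative sectional or positive Ricci curvature on homotopy real projective spaces}. arXiv:1902.08919.

\bibitem[Dol82]{Dol82} Dolgachev, I. \emph{Weighted projective varieties}. Group actions and vector fields, Lecture Notes in Math. 956, Springer, Berlin, 1982, 34--71.

\bibitem[Do78]{Do78} Donnelly, H. \emph{Eta invariants for $G$-spaces}. Indiana Univ. Math. J. 27 (1978), 889--918.

\bibitem[DK75]{DK75} Durfee, A.; Kauffman, L. \emph{Periodicity of branched cyclic covers}. Math. Ann. 218 (1975), 157--174.

\bibitem[G20]{G20} Goodman, M. J. \emph{Moduli spaces of Ricci positive metrics in dimension five}. arXiv:2002.00333.

\bibitem[GW22]{GW22} Goodman, M. J.; Wermelinger, J. \emph{The moduli space of nonnegatively curved metrics on quotients of $S^2\times S^3$ by involutions}. arXiv:2204.01189.

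\bibitem[GZ00]{GZ00} Grove, K.; Ziller, W. \emph{Curvature and symmetry of Milnor spheres}. Ann. of Math. (2) 152 (2000), 331--367.

\bibitem[KK05]{KK05} Kauffman, L. H.; Krylov, N. A. \emph{Kernel of the variation operator and periodicity of open books}. Topology Appl. 148 (2005), 183--200.

\bibitem[KS93]{KS93} Kreck, M.; Stolz, S. \emph{Nonconnected moduli spaces of positive sectional curvature metrics}. J. Amer. Math. Soc. 6 (1993), 825--850.

\bibitem[M68]{M68} Milnor, J. \emph{Singular points of complex hypersurfaces}. Annals of Mathematics Studies 61, Princeton University Press, 1968.

\bibitem[Wa99]{Wa99} Wall, C. T. C. \emph{Surgery on compact manifolds}. Second edition, Amer. Math. Soc., Providence, RI, 1999.

\bibitem[We20]{We20} Wermelinger, J. \emph{Moduli space of metrics of nonnegative sectional or positive Ricci curvature on Brieskorn quotients in dimension 5}. arXiv:2006.13697.

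\bibitem[W11]{W11} Wraith, D. J. \emph{On the moduli space of positive Ricci curvature metrics on homotopy spheres}. Geom. Topol. 15 (2011), 1983--2015.

\bibitem[Z94]{Z94} Zhang, W. \emph{Circle bundles, adiabatic limits of $\eta$-invariants and Rokhlin congruences}. Ann. Inst. Fourier 44 (1994), 249--270.

\end{thebibliography}
}
\end{document}
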